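\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{introA}{Theorem \ref{thm:formula}}
\newtheorem*{introB}{Theorem \ref{thm:delcont}}
\newtheorem*{introC}{Theorem \ref{thm:region}}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbf M}
\newcommand{\be}{\mathbf e}
\newcommand{\KT}{K\mathcal T}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\rk}{rk}

\title[Flag-geometric Tutte polynomials]{Positivity and deletion-contraction for flag-geometric Tutte polynomials}
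\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a combinatorial formula and a deletion-contraction relation for the flag-geometric Tutte polynomial of a flag matroid with any number of constituents. The formula has no cancellation in the region $x,y\geq 0$, $(x-1)(y-1)\leq 1$. This region is optimal: at every other point of the quadrant, the polynomial of some realizable flag matroid is negative. In particular, the conjecture of Cameron, Dinu, Micha{\l}ek, and Seynnaeve that these polynomials have nonnegative coefficients is false.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial $T_M(x,y)$ of a matroid $M$ is given by an explicit combinatorial sum, obeys a deletion-contraction recursion, and has nonnegative coefficients. Fink and Speyer \cite{FS12} showed that it also arises in the $K$-theory of the Grassmannian. Their construction extends to a \textbf{flag matroid}, that is, a sequence $\MM=(M_1,\ldots,M_k)$ of matroids on $[n]=\{1,\ldots,n\}$ in which each $M_i$ is a quotient of $M_{i+1}$. We write $r_i$ for the rank of $M_i$, and $\mathbf r=(r_1,\ldots,r_k)$.

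\begin{defn}\cite{CDMS22,DES21}
Let $y(\MM)$ be the $K$-class of $\MM$ on the flag variety $Fl(\mathbf r;n)$. The \textbf{flag-geometric Tutte polynomial} $\KT_\MM(x,y)$ is the result of pulling back and pushing forward $y(\MM)\cdot[\mathcal O(\mathbf 1)]$ along
\[
Fl(\mathbf r;n)\longleftarrow Fl(1,\mathbf r,n-1;n)\longrightarrow(\PP^{n-1})^\vee\times\PP^{n-1},
\]
expanded in the classes $x,y$ of the structure sheaves of hyperplanes in the two factors.
\end{defn}

For $k=1$ this is the Tutte polynomial. For general $k$, Cameron, Dinu, Micha{\l}ek, and Seynnaeve asked for a combinatorial description of $\KT_\MM$ and conjectured that its coefficients are nonnegative \cite[Problem 9.1, Conjecture 9.2]{CDMS22}. Dinu, Eur, and Seynnaeve proved the following two results.

\begin{thm}\label{thm:DES}\cite[Theorems 6.7 and 6.8]{DES21}
\begin{enumerate}
\item Let $\MM=(M_1,M_2)$ be a flag matroid. With $S$ ranging over the sets that span $M_1$ and are independent in $M_2$,\footnote{The power of $q$ is printed as $q^{-r_2}$ in \cite{DES21}. The missing factor $q^{-r_1}$ is visible for $\KT_{(U_{1,2},U_{1,2})}=xy+x+y$.}
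\[
\KT_\MM(1+q^{-1},1+q)=q^{-r_1-r_2}(1+q)^n\sum_S q^{|S|}.
\]
\item If $e$ is neither a loop nor a coloop of a matroid $M$, then
\[
\KT_{(M,M)}=\KT_{(M/e,M/e)}+\KT_{(M/e,M\setminus e)}+\KT_{(M\setminus e,M\setminus e)}.
\]
\end{enumerate}
\end{thm}

Part (1) requires $k=2$ and holds only on the hyperbola $z=0$, where throughout the paper
\[
z:=x+y-xy=1-(x-1)(y-1).
\]
Part (2) requires equal constituents. We remove all three restrictions. We also show that the hyperbola is exactly where positivity ends.

\medskip
Our formula is best stated for a four-variable form of $\KT_\MM$. For $k=1$, this form is the one introduced by Berget, Eur, Spink, and Tseng \cite[Theorem A]{BEST23}. Set
\begin{equation}\label{eqn:Theta}
\Theta_\MM(a,b,c,d):=(a+b)^{r_1-r_k-1}(b+c)^{r_k}(a+d)^{n-r_1}\,\KT_\MM\Big(\frac{a+b}{b+c},\frac{a+b}{a+d}\Big).
\end{equation}
Adjoin the uniform matroids $M_0:=U_{1,n}$ and $M_{k+1}:=U_{n-1,n}$ to $\MM$, and give each $M_i$ two parameters:
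\begin{equation}\label{eqn:params}
(p_0,p_1,\ldots,p_{k+1})=(0,a,\ldots,a,c,a),\qquad (q_0,q_1,\ldots,q_{k+1})=(b,d,b,\ldots,b,0).
\end{equation}
Here $c$ occurs only as $p_k$, and $d$ only as $q_1$.

\begin{defn}\label{defn:junction}
Fix $w_0,\ldots,w_{k+1}\in\RR^n$ whose $(k+2)n$ coordinates are linearly independent over $\QQ$. For $\omega\in\RR^n/\RR\mathbf 1$, let $M_i^\omega$ be the matroid whose bases are the bases of $M_i$ of maximal $(\omega-w_i)$-weight. A \textbf{block} of $\omega$ is a pair $(i,K)$, where $K$ is a connected component of $M_i^\omega$ with at least two elements. We call $\omega$ a \textbf{junction} if its blocks form a connected hypergraph on $[n]$.
\end{defn}

There are finitely many junctions. They index the maximal cells of a mixed subdivision of the Minkowski sum of the base polytopes of $M_0,\ldots,M_{k+1}$. The vectors $w_i$ play the part that an ordering of the ground set plays for basis activities. Below, $\beta$ denotes Crapo's beta invariant.

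\begin{introA}
For every flag matroid $\MM$,
\[
\Theta_\MM(a,b,c,d)=\sum_{\text{junctions }\omega}\ \prod_{\text{blocks }(i,K)}\beta(K)\,(p_i+q_i)\,p_i^{\,\rk K-1}q_i^{\,|K|-\rk K-1}.
\]
In particular, $\Theta_\MM$ is a polynomial with nonnegative integer coefficients.
\end{introA}

The formula computes $\KT_\MM$ at every point and for every $k$, and so gives an answer to \cite[Problem 9.1]{CDMS22}. Its case $c=d=0$ is an analogue of Theorem \ref{thm:DES}.(1) for longer flags, which was left open in \cite[\S6.2]{DES21}. It also implies that $(x+y)^{n-1}\KT_\MM$ is a polynomial in $x,y,z$ with nonnegative coefficients.

\medskip
Our second result is a deletion-contraction relation. It involves sequences of matroids that need not be flags, and the definition of $\KT$ extends to these without change (\S\ref{subsection:perm}).

\begin{introB}
Let $\MM$ be a flag matroid, and let $e$ be neither a loop of $M_1$ nor a coloop of $M_k$. Write $\MM^h=(M_1\setminus e,\ldots,M_h\setminus e,M_{h+1}/e,\ldots,M_k/e)$. Then
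\begin{align*}
\KT_\MM&=x\,\KT_{\MM^0}+z\,\KT_{\MM^1}+y\,\KT_{\MM^2}&&\text{if }k=2,\\
\KT_\MM&=x\big(\KT_{\MM^0}+\KT_{\MM^1}\big)+xy\sum_{h=2}^{k-2}\KT_{\MM^h}+y\big(\KT_{\MM^{k-1}}+\KT_{\MM^k}\big)&&\text{if }k\geq3.
\end{align*}
\end{introB}

Both parts of Theorem \ref{thm:DES} follow from the identity behind this relation (Remark \ref{rem:recover}). Our third result determines where the polynomials $\KT_\MM$ are nonnegative.

\begin{introC}
For real numbers $x,y\geq0$, the following are equivalent.
\begin{enumerate}
\item $(x-1)(y-1)\leq1$.
\item $\KT_\MM(x,y)\geq x^{r_k}y^{n-r_1}$ for every flag matroid $\MM$.
\item $\KT_\MM(x,y)\geq0$ for every $\CC$-realizable flag matroid $\MM=(M_1,M_2)$ with $r_2=r_1+1$.
\end{enumerate}
\end{introC}

Hence \cite[Conjecture 9.2]{CDMS22} is false. Example \ref{eg:counter} gives a realizable flag matroid of rank $(4,5)$ on ten elements for which the coefficient of $x^4y^5$ is $-2$.

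\medskip
The closest earlier work is \cite[\S11]{BEST23}. There $\KT_\MM$ is expressed through intersection numbers on the permutohedral variety, and this is used to prove the log-concavity conjecture of \cite{CDMS22}. That expression is the slice $b=0$ of our Proposition \ref{prop:fund}. It gives nonnegativity when $y\leq1$ and, by duality, when $x\leq1$, but it has mixed signs when $x,y>1$. The new ingredient here is a family of changes of variables that deforms the one in \cite[Theorem D]{BEST23}. Choosing the member of the family according to the point $(x,y)$ removes the signs all the way to the hyperbola.

We evaluate the intersection numbers by the fan displacement rule, which was applied to tautological quotient classes by Berget and Fink \cite{BF24} and by Wang \cite{Wan26}. The idea of producing negative coefficients from sparse paving matroids with many circuit-hyperplanes is taken from Ferroni's work on Ehrhart polynomials \cite{Fer22}.

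Section \ref{section:prelim} recalls the results we use, and Section \ref{section:fund} carries out the change of variables. The three theorems are proved in Sections \ref{section:formula}, \ref{section:delcont}, and \ref{section:region}. We have not been able to decide whether the factor $(x+y)^{n-1}$ above can be dropped. This question is discussed in Section \ref{section:future}.

\subsection{Notation}
We write $u=x-1$ and $v=y-1$, so that $z=1-uv$, and we use the convention $0^0=1$. For a permutation $\sigma$ of the ground set, $B_\sigma(M)$ is the basis of $M$ that the greedy algorithm selects from the list $\sigma(1),\sigma(2),\ldots$. If $e$ is a loop or a coloop, then $M/e=M\setminus e$.

\section{Preliminaries: localization and tautological classes}\label{section:prelim}

\subsection{$\KT_\MM$ as a sum over permutations}\label{subsection:perm}
For an arbitrary sequence $\MM=(M_1,\ldots,M_k)$ of matroids on $[n]$, set
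\begin{equation}\label{eqn:KTT}
\KT^T_\MM:=\sum_{\sigma}\frac{\displaystyle\prod_{i=1}^{k-1}\prod_{e\in B_\sigma(M_i)}t_e\ \prod_{e\in B_\sigma(M_k)}(u+t_e)\prod_{e\notin B_\sigma(M_1)}(1+vt_e)}{\prod_{j=1}^{n-1}\big(1-t_{\sigma(j+1)}/t_{\sigma(j)}\big)}.
\end{equation}
Swapping adjacent entries $e,f$ of $\sigma$ changes each greedy basis at most by exchanging $e$ and $f$. The poles along $t_e=t_f$ therefore cancel in pairs, and \eqref{eqn:KTT} is a Laurent polynomial in $t_1,\ldots,t_n$. We define $\KT_\MM$ as its value at $t_1=\cdots=t_n=1$, and $\Theta_\MM$ by \eqref{eqn:Theta}.

For flag matroids this agrees with the definition in the introduction. Indeed, \cite[Lemma 6.3]{DES21} writes $\KT^T_\MM$ as a sum over the bases $\mathbf B$ of $\MM$. The summand is the numerator in \eqref{eqn:KTT} times the lattice point generating function of the tangent cone of the base polytope at $\mathbf B$. Apply the formula of Brion and Ishida \cite[Theorem 4.2]{DES21} to the Minkowski sum of that cone with the permutohedron. It shows that the generating function is the sum of $\prod_j(1-t_{\sigma(j+1)}/t_{\sigma(j)})^{-1}$ over the $\sigma$ with greedy basis $\mathbf B$. The same formula, applied to the permutohedron alone, gives
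\begin{equation}\label{eqn:one}
\sum_\sigma\prod_{j=1}^{n-1}\big(1-t_{\sigma(j+1)}/t_{\sigma(j)}\big)^{-1}=1.
\end{equation}

\subsection{Tautological classes}
Let $X_n$ be the permutohedral variety, the toric variety of the braid fan in $\RR^n/\RR\mathbf 1$. A matroid $M$ on $[n]$ has tautological classes $\mathcal S_M$ and $\mathcal Q_M$ on $X_n$ \cite{BEST23}. We write
\[
\xi_M(p,q):=\sum_{i,j}c_i(\mathcal S_M^\vee)\,c_j(\mathcal Q_M)\,p^iq^j,\qquad
\xi^\sigma_M(p,q):=\prod_{e\in B_\sigma(M)}(1+ps_e)\prod_{e\notin B_\sigma(M)}(1-qs_e).
\]
The second expression is the restriction to the fixed point $\sigma$ of the equivariant lift of the first.

A cone $\rho$ of the braid fan is an ordered partition of $[n]$ into \textbf{parts}, namely the level sets of any $\nu$ in its relative interior. Its codimension is the sum of $|K|-1$ over the parts $K$. The matroid of the $\nu$-maximal bases of $M$ is a direct sum $\bigoplus_K M_{\rho,K}$ of minors of $M$, one on each part. Let $V(\rho)\subseteq X_n$ be the orbit closure of $\rho$.

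\begin{thm}\label{thm:BEST}\cite{BEST23}
\begin{enumerate}
\item For matroids $N_i$ on $[n]$, the integral $\int_{X_n}\prod_i\xi_{N_i}(p_i,q_i)$ is the value at $s_1=\cdots=s_n=0$ of the polynomial
\[
\sum_\sigma\frac{\prod_i\xi^\sigma_{N_i}(p_i,q_i)}{\prod_{j=1}^{n-1}(s_{\sigma(j)}-s_{\sigma(j+1)})}.
\]
\item The integral $\int_{V(\rho)}\xi_M(p,q)$ is zero unless every $M_{\rho,K}$ is connected. In that case it equals
\[
\prod_{|K|\geq2}\beta(M_{\rho,K})\,(p+q)\,p^{\,\rk M_{\rho,K}-1}q^{\,|K|-\rk M_{\rho,K}-1}.
\]
\end{enumerate}
\end{thm}

Part (1) is the localization formula. For part (2), \cite[Propositions 5.2 and 5.3]{BEST23} factor the integral over the parts of $\rho$. Each factor is given by \cite[Theorem A]{BEST23} with its first two variables set to zero, since the lowest-order term of the Tutte polynomial of a matroid $N$ with at least two elements is $\beta(N)(x+y)$.

We also need the fan displacement rule, applied to the diagonal in a power of $X_n$. Let $\Lambda\subset\ZZ^n$ be the lattice of vectors with coordinate sum zero.

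\begin{thm}\label{thm:displace}\cite{FSt97}
Let $\gamma_0,\ldots,\gamma_m$ be Chow classes on $X_n$, and let $(w_0,\ldots,w_m)\in(\RR^n)^{m+1}$ lie on no rational hyperplane through the origin. Then
\[
\int_{X_n}\gamma_0\cdots\gamma_m=\sum_{(\rho_0,\ldots,\rho_m)}\Big[\Lambda:\sum_i(\rho_i^\perp\cap\Lambda)\Big]\prod_i\int_{V(\rho_i)}\gamma_i,
\]
where the sum is over tuples of cones with $\sum_i\operatorname{codim}\rho_i=n-1$ and $\bigcap_i(\rho_i+w_i)\neq\emptyset$.
\end{thm}

\section{A change of variables}\label{section:fund}

Let $\MM$ be any sequence of $k$ matroids on $[n]$. With $a,b,p_1,q_1,\ldots,p_k,q_k$ as independent variables, define
\[
\Phi_\MM:=\int_{X_n}\xi_{U_{1,n}}(0,b)\cdot\prod_{i=1}^k\xi_{M_i}(p_i,q_i)\cdot\xi_{U_{n-1,n}}(a,0).
\]
This is a homogeneous polynomial of degree $n-1$. The two outer factors restrict to
\begin{equation}\label{eqn:ends}
\xi^\sigma_{U_{1,n}}(0,b)=\prod_{j>1}(1-bs_{\sigma(j)}),\qquad\xi^\sigma_{U_{n-1,n}}(a,0)=\prod_{j<n}(1+as_{\sigma(j)}).
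\end{equation}

\begin{prop}\label{prop:fund}
The specialization \eqref{eqn:params} of $\Phi_\MM$ is $\Theta_\MM(a,b,c,d)$.
\end{prop}

\begin{proof}
In \eqref{eqn:KTT}, substitute
\[
t_e=\frac{1+as_e}{1-bs_e},\qquad x=\frac{a+b}{b+c},\qquad y=\frac{a+b}{a+d}.
\]
Then $u=\frac{a-c}{b+c}$ and $v=\frac{b-d}{a+d}$, and direct computation gives
\[
u+t_e=x\,\frac{1+cs_e}{1-bs_e},\qquad 1+vt_e=y\,\frac{1-ds_e}{1-bs_e},\qquad 1-\frac{t_f}{t_e}=\frac{(a+b)(s_e-s_f)}{(1+as_e)(1-bs_f)}.
\]
Write $D=\prod_e(1-bs_e)$. By the first two identities, the numerator of the term of $\sigma$ becomes
\[
x^{r_k}y^{n-r_1}D^{-k}\prod_{i=1}^k\xi^\sigma_{M_i}(p_i,q_i),
\]
with $p_i,q_i$ as in \eqref{eqn:params}. By the third identity and \eqref{eqn:ends}, the reciprocal of its denominator becomes
\[
(a+b)^{1-n}\,\frac{\xi^\sigma_{U_{1,n}}(0,b)\,\xi^\sigma_{U_{n-1,n}}(a,0)}{\prod_j(s_{\sigma(j)}-s_{\sigma(j+1)})}.
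\]
Now sum over $\sigma$ and set all $s_e=0$, so that $t_e=1$ and $D=1$. Theorem \ref{thm:BEST}.(1) yields $\KT_\MM(x,y)=x^{r_k}y^{n-r_1}(a+b)^{1-n}\Phi_\MM$, which is the claim.
\end{proof}

Taking $a+b=1$ in \eqref{eqn:Theta}, we obtain
\begin{equation}\label{eqn:normal}
\KT_\MM(x,y)=x^{r_k}y^{n-r_1}\Theta_\MM\qquad\text{when}\qquad a+b=1,\quad b+c=\frac1x,\quad a+d=\frac1y.
\end{equation}
These conditions force $c+d=z/(xy)$, and they leave one of the four variables free.

\section{A combinatorial formula}\label{section:formula}

\begin{thm}\label{thm:formula}
For every flag matroid $\MM$, and more generally for every sequence of matroids on $[n]$,
\[
\Theta_\MM(a,b,c,d)=\sum_{\text{junctions }\omega}\ \prod_{\text{blocks }(i,K)}\beta(K)\,(p_i+q_i)\,p_i^{\,\rk K-1}q_i^{\,|K|-\rk K-1}.
\]
If $p_1,q_1,\ldots,p_k,q_k$ are left as independent variables, the same sum equals $\Phi_\MM$.
\end{thm}

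\begin{proof}
By Proposition \ref{prop:fund}, it is enough to compute $\Phi_\MM$. We apply Theorem \ref{thm:displace} to the classes $\xi_{M_i}(p_i,q_i)$ for $0\leq i\leq k+1$.

For a point $\omega$, let $\rho_i(\omega)$ be the cone that contains $\omega-w_i$ in its relative interior. Choose a spanning tree on each part of each $\rho_i(\omega)$, and give its edges the color $i$. Together these edges form a multigraph $\Gamma$ on $[n]$ with $\sum_i\operatorname{codim}\rho_i(\omega)$ edges. An edge $ef$ of color $i$ gives the equation $\omega_e-\omega_f=w_{i,e}-w_{i,f}$. Summing around a cycle of $\Gamma$ would give an integer relation among the coordinates of the $w_i$. This relation would be nontrivial, because the edges of each color form a forest. Hence $\Gamma$ is a forest.

Suppose that $(\rho_i)$ occurs in Theorem \ref{thm:displace}, and let $\omega\in\bigcap_i(\rho_i+w_i)$. Each $\rho_i(\omega)$ is a face of $\rho_i$, and $\Gamma$ has at most $n-1$ edges. So $\rho_i(\omega)=\rho_i$ for all $i$, and $\Gamma$ is a spanning tree. It follows that $\omega$ is the only point of the intersection. It also follows that the vectors $\be_e-\be_f$, for the edges $ef$ of $\Gamma$, form a basis of $\Lambda$, so the lattice index is $1$. By Theorem \ref{thm:BEST}.(2), the tuple contributes zero unless the parts of each $\rho_i$ are the components of $M_i^\omega$. In that case $\omega$ is a junction, and the contribution is the stated product.

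Conversely, let $\omega$ be a junction. The components of $M_i^\omega$ refine the parts of $\rho_i(\omega)$, so we may choose $\Gamma$ to contain a spanning tree of color $i$ on each block $(i,K)$. These trees already connect $[n]$, so the forest $\Gamma$ has no other edges. Thus the components of $M_i^\omega$ are the parts of $\rho_i(\omega)$, and the tuple $(\rho_i(\omega))$ occurs in Theorem \ref{thm:displace}.
\end{proof}

A connected matroid $K$ with at least two elements has $1\leq\rk K\leq|K|-1$ and $\beta(K)>0$. So every term of the formula is a polynomial with nonnegative coefficients.

\begin{eg}\label{eg:hexagon}
Let $\MM=(U_{1,3},U_{2,3})$. The points with a block of color $i$ form a tropical line in the plane. The lines for $i=0,1$ have one orientation, and those for $i=2,3$ have the opposite one. The junctions are the four centers and the ten crossings, since two lines cross once if they have the same orientation and twice otherwise. Therefore
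\[
\Theta_\MM=\big[b^2+(a+d)d+(b+c)c+a^2\big]+\big[b(a+d)+(b+c)a\big]+2(b+a+d)(b+c+a).
\]
By \eqref{eqn:normal}, this gives $\KT_\MM=x^2y^2+x^2y+xy^2+x^2+2xy+y^2$, in agreement with \cite[\S6.3]{DES21}.
\end{eg}

\begin{cor}\label{cor:positive}
The polynomial $(x+y)^{n-1}\KT_\MM$ is a nonnegative integer combination of monomials in $x,y,z$. Moreover, $\KT_\MM(x,y)\geq x^{r_k}y^{n-r_1}$ whenever $x,y,z\geq0$.
\end{cor}

\begin{proof}
Put $(a,b,c,d)=(x,y,z/x,z/y)$ in \eqref{eqn:Theta}. Then $b+c=(x+y)/x$ and $a+d=(x+y)/y$, so
\[
(x+y)^{n-1}\KT_\MM(x,y)=x^{r_k}y^{n-r_1}\,\Theta_\MM(x,y,z/x,z/y).
\]
By Proposition \ref{prop:fund}, $\Theta_\MM$ has degree at most $r_k$ in $c$ and at most $n-r_1$ in $d$. This proves the first claim.

Setting $p_i=q_i=0$ for $1\leq i\leq k$ turns $\Phi_\MM$ into $\int\xi_{U_{1,n}}(0,b)\,\xi_{U_{n-1,n}}(a,0)=(a+b)^{n-1}$; this is the case $m=0$ of Proposition \ref{prop:recursion} below, iterated. As $\Phi_\MM$ has nonnegative coefficients, so does $\Theta_\MM-(a+b)^{n-1}$. The second claim follows for $x,y>0$, and in general by continuity.
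\end{proof}

On the hyperbola, we obtain an analogue of Theorem \ref{thm:DES}.(1) for flags of any length.

\begin{cor}\label{cor:hyperbola}
Let $k\geq2$. Then
\[
\KT_\MM(1+q^{-1},1+q)=q^{-r_k}(1+q)^{r_k-r_1+1}\sum_\omega\ \prod_{\substack{(i,K)\\ i\in\{0,k\}}}q^{|K|-1}\prod_{\substack{(i,K)\\ 1<i<k}}(1+q)\,\beta(K)\,q^{|K|-\rk K-1},
\]
where $\omega$ ranges over the junctions all of whose blocks $(1,K)$ have corank one and all of whose blocks $(k,K)$ have rank one.
\end{cor}

\begin{proof}
Take $(a,b,c,d)=(1,q,0,0)$ in Theorem \ref{thm:formula}. A connected matroid of rank one or corank one, with at least two elements, has beta invariant $1$.
\end{proof}

\section{A deletion-contraction relation}\label{section:delcont}

We first prove a relation for $\Phi_\MM$. This polynomial does not change when the matroids are reordered together with their parameters. The proof inserts one element into a permutation of the others, as in the deletion-contraction argument of \cite{BEST23} for a single matroid.

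\begin{prop}\label{prop:recursion}
Let $\MM$ be a sequence of matroids on $[n]$ with $n\geq2$, and let $e\in[n]$. Suppose that the members of $\MM$ in which $e$ is neither a loop nor a coloop can be listed as a flag matroid $(N_1,\ldots,N_m)$. Let $(p'_l,q'_l)$ be the parameters of $N_l$, and put $q'_0=b$ and $p'_{m+1}=a$. Let $\MM^{(h)}$ be obtained from $\MM$ by deleting $e$ from $N_1,\ldots,N_h$ and contracting it in all other members. Then
\[
\Phi_\MM=\sum_{h=0}^m(q'_h+p'_{h+1})\,\Phi_{\MM^{(h)}}.
\]
\end{prop}

\begin{proof}
We use Theorem \ref{thm:BEST}.(1), and set $s_e=0$ first. By \eqref{eqn:ends}, the term of $\sigma$ is $\prod_{f}(1+as_f)(1-bs_f)$ times $W(\sigma)\prod_{i=1}^k\xi^\sigma_{M_i}(p_i,q_i)$, where
\[
W(\sigma)^{-1}=(1-bs_{\sigma(1)})(1+as_{\sigma(n)})\prod_{j}(s_{\sigma(j)}-s_{\sigma(j+1)}).
\]
Fix a permutation $\tau$ of $[n]\setminus e$, and write $\theta_j=s_{\tau(j)}$. For $0\leq j\leq n-1$, let $\tau^j$ be obtained by inserting $e$ after the first $j$ entries of $\tau$. The ratio $W(\tau^j)/W(\tau)$ equals
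\[
b-\frac1{\theta_1}\quad(j=0),\qquad\frac1{\theta_j}-\frac1{\theta_{j+1}}\quad(0<j<n-1),\qquad\frac1{\theta_{n-1}}+a\quad(j=n-1).
\]
Writing $F_j=\prod_{i=1}^k\xi^{\tau^j}_{M_i}(p_i,q_i)$, we find
\begin{equation}\label{eqn:insert}
\frac1{W(\tau)}\sum_jW(\tau^j)F_j=bF_0+aF_{n-1}+\sum_{j=1}^{n-1}\frac{F_j-F_{j-1}}{\theta_j}.
\end{equation}

Let $j_l$ be the least $j$ such that $\tau(1),\ldots,\tau(j)$ span $e$ in $N_l$. Then $1\leq j_1\leq\cdots\leq j_m\leq n-1$, because passing to a quotient can only enlarge closures. The greedy basis of $N_l$ for $\tau^j$ is $B_\tau(N_l/e)\cup e$ if $j<j_l$. If $j\geq j_l$, it is
\[
B_\tau(N_l\setminus e)=B_\tau(N_l/e)\cup\tau(j_l).
\]
Let $H_h$ be the product of the $\xi^\tau$ over the members of $\MM^{(h)}$, with their parameters. Since $s_e=0$, we have $F_j=H_h$ for $h=|\{l:j_l\leq j\}|$. So \eqref{eqn:insert} equals
\[
bH_0+aH_m+\sum_{h=1}^m\frac{H_h-H_{h-1}}{\theta_{j_h}}.
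\]
For each $h\geq 1$ there is a polynomial $R$ with $H_h=(1+p'_h\theta_{j_h})R$ and $H_{h-1}=(1-q'_h\theta_{j_h})R$. Hence
\[
\frac{H_h-H_{h-1}}{\theta_{j_h}}=(p'_h+q'_h)R=q'_hH_h+p'_hH_{h-1}.
\]
Thus \eqref{eqn:insert} equals $\sum_{h=0}^m(q'_h+p'_{h+1})H_h$. Multiplying by $W(\tau)$ and summing over $\tau$ completes the proof.
\end{proof}

\begin{thm}\label{thm:delcont}
Let $\MM$ be a flag matroid, and let $e$ be neither a loop of $M_1$ nor a coloop of $M_k$. Write $\MM^h=(M_1\setminus e,\ldots,M_h\setminus e,M_{h+1}/e,\ldots,M_k/e)$. Then
\begin{align*}
\KT_\MM&=x\,\KT_{\MM^0}+z\,\KT_{\MM^1}+y\,\KT_{\MM^2}&&\text{if }k=2,\\
\KT_\MM&=x\big(\KT_{\MM^0}+\KT_{\MM^1}\big)+xy\sum_{h=2}^{k-2}\KT_{\MM^h}+y\big(\KT_{\MM^{k-1}}+\KT_{\MM^k}\big)&&\text{if }k\geq3.
\end{align*}
\end{thm}

\begin{proof}
The element $e$ is neither a loop nor a coloop of any constituent, so Proposition \ref{prop:recursion} applies with $N_l=M_l$. We translate it by \eqref{eqn:normal}. The monomial $x^{r_k}y^{n-r_1}$ for $\MM$, divided by the corresponding monomial for $\MM^h$, is $x$ for $h=0$, is $y$ for $h=k$, and is $xy$ otherwise.

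The factor $q_h+p_{h+1}$ is $a+b=1$, with the following exceptions. If $k=2$ and $h=1$, it is $c+d=z/(xy)$. If $k\geq3$, it is $a+d=1/y$ for $h=1$, and $b+c=1/x$ for $h=k-1$.
\end{proof}

The case $m=0$ of Proposition \ref{prop:recursion} shows in the same way that a common loop of all constituents multiplies $\KT_\MM$ by $y$, and that a common coloop multiplies it by $x$.

\begin{eg}
For $\MM=(U_{1,3},U_{2,3})$, the theorem reads
\[
\KT_\MM=x\,(xy^2+y^2)+z\,(xy+x+y)+y\,(x^2y+x^2).
\]
The polynomials in parentheses are those of the three slices of the base polytope of $\MM$. This is the example for which no such identity was observed in \cite[\S6.3]{DES21}.
\end{eg}

\begin{rem}\label{rem:recover}
Proposition \ref{prop:recursion} contains both parts of Theorem \ref{thm:DES}. For $\MM=(M,M)$, list the two constituents in the opposite order. The three factors are then $b+c$, $a+b$, and $a+d$, and \eqref{eqn:normal} gives part (2).

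For part (1), take $k=2$ and $c=d=0$. If $e$ is a loop or coloop of both constituents, then $\Theta_\MM=(a+b)\Theta_{\MM\setminus e}$. Otherwise $\Theta_\MM=\lambda\Theta_{\MM/e}+\mu\Theta_{\MM\setminus e}$. Here $(\lambda,\mu)$ is $(b,a+b)$ if $e$ is a loop of $M_1$, is $(a+b,a)$ if $e$ is a coloop of $M_2$, and is $(a+b,a+b)$ in the remaining case. The expression $(a+b)^{n-1+r_1-r_2}\sum_Sb^{|S|-r_1}a^{r_2-|S|}$ obeys the same rules, as one sees by separating the sets $S$ that contain $e$. Both equal $1$ for $n=1$, so they agree.
\end{rem}

\section{The region of positivity}\label{section:region}

We now construct flag matroids whose polynomials are negative beyond the hyperbola. To do so, we compare the pairs $(M,M)$ for sparse paving matroids $M$ with those for uniform matroids.

\subsection{Uniform matroids}
For $i,j\geq0$, set $F_{ij}=\KT_{(U_{i,i+j},U_{i,i+j})}$. Thus $F_{i0}=x^i$ and $F_{0j}=y^j$, with $F_{00}=1$. For $i,j\geq1$, set $G_{ij}=\KT_{(U_{i-1,i+j-1},U_{i,i+j-1})}$.

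\begin{lem}\label{lem:uniform}
We have
\[
\mathcal F(X,Y):=\sum_{i,j\geq0}F_{ij}X^iY^j=\frac{1-X-Y}{(1-X-Y)(1-xX-yY)-zXY}.
\]
For $i,j\geq1$, the coefficient of $x^{i-1}y^{j-1}$ in $G_{ij}$ is $2(i-1)(j-1)$.
\end{lem}

\begin{proof}
Let $\mathcal G=(1-X-Y)\mathcal F$. By Theorem \ref{thm:DES}.(2), the coefficient of $X^iY^j$ in $\mathcal G$ is $G_{ij}$ for $i,j\geq1$. Its other coefficients are $G_{00}:=1$, $G_{i0}:=x^i-x^{i-1}$, and $G_{0j}:=y^j-y^{j-1}$. We claim that
\[
G_{ij}=xG_{i-1,j}+yG_{i,j-1}+zF_{i-1,j-1}\qquad(i,j\geq1).
\]
For $i,j\geq2$, this is Theorem \ref{thm:delcont}. Otherwise it follows by substituting $G_{1j}=y^j(x+j-1)$ and $G_{i1}=x^i(y+i-1)$, which come from \cite[Example 6.4]{DES21} and its dual. Taking the terms with $ij=0$ into account, we get
\[
(1-xX-yY)\mathcal G-zXY\mathcal F=1-X-Y.
\]
This proves the first statement.

For the second, put $A=1/x$, $B=1/y$, and $P=(1-X)(1-Y)$. Since $zAB=A+B-1$, the first statement gives
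\[
\mathcal G(AX,BY)=\frac{(1-AX-BY)^2}{P\cdot\big(1-\frac{AX}{1-Y}-\frac{BY}{1-X}\big)}.
\]
The coefficient of $AB$ in this series is
\[
\frac{2XY}{P}\Big(\frac1P-\frac1{1-X}-\frac1{1-Y}+1\Big)=\frac{2X^2Y^2}{P^2}=\sum_{i,j\geq1}2(i-1)(j-1)X^iY^j.\qedhere
\]
\end{proof}

\subsection{Sparse paving matroids}
Let $0<r<n$, and let $\HH$ be a family of $r$-subsets of $[n]$, no two of which share $r-1$ elements. The $r$-subsets outside $\HH$ are the bases of a \textbf{sparse paving matroid} $M_\HH$. Define
\[
\Delta_{ij}:=x^iy^j+z\,(1+x+\cdots+x^{i-1})(1+y+\cdots+y^{j-1}).
\]

\begin{lem}\label{lem:paving}
For $M=M_\HH$, we have $\KT_{(M,M)}=F_{r,n-r}-|\HH|\,\Delta_{r,n-r}$.
\end{lem}

\begin{proof}
Put $f(t)=t(u+t)$ and $g(t)=1+vt$. The numerator in \eqref{eqn:KTT} for $(M,M)$ has a factor $f(t_e)$ for each $e\in B_\sigma(M)$, and a factor $g(t_e)$ for every other $e$. The greedy bases of $M$ and $U_{r,n}$ differ only when the first $r$ entries of $\sigma$ form a set $H\in\HH$. In that case $B_\sigma(M)$ is $H$ with $\sigma(r)$ replaced by $\sigma(r+1)$. With $t'=t_{\sigma(r)}$ and $t''=t_{\sigma(r+1)}$, we have
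\[
\frac{f(t')g(t'')-g(t')f(t'')}{1-t''/t'}=t'\,\big[(u+t')(1+vt'')+z\,t''\big].
\]
The remaining factors of the denominator belong either to the ordering of $H$ or to the ordering of its complement. So the contribution of $H$ to the difference of the two sums \eqref{eqn:KTT} is $\prod_{e\in H}t_e$ times a sum of two terms, each of which factors over $H$ and its complement.

By \eqref{eqn:one}, the first term is $\prod_{e\in H}(u+t_e)\prod_{e\notin H}(1+vt_e)$. The second is $z$ times the product of two instances of \eqref{eqn:KTT} with $k=1$: the one for $U_{r-1,r}$ on $H$ with $v=0$, and the one for $U_{1,n-r}$ on the complement with $u=0$. Setting all $t_e=1$ gives
\[
x^ry^{n-r}+z\,T_{U_{r-1,r}}(x,1)\,T_{U_{1,n-r}}(1,y)=\Delta_{r,n-r}.\qedhere
\]
\end{proof}

Large families $\HH$ come from the construction of Graham and Sloane \cite{GS80}. Identify $[n]$ with the group of $n$-th roots of unity, and let $\HH$ consist of the $r$-subsets with a given product. For a suitable choice of that product,
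\begin{equation}\label{eqn:GS}
|\HH|\geq\frac1n\binom nr.
\end{equation}
These matroids are realizable over $\CC$. To see this, send $\zeta$ to $(1+\kappa\zeta^r,\zeta,\ldots,\zeta^{r-1})\in\CC^r$. The determinant of $r$ such vectors is a Vandermonde determinant times $1+(-1)^{r-1}\kappa\,\zeta_1\cdots\zeta_r$. For the appropriate $\kappa$, it vanishes exactly on $\HH$.

\begin{eg}\label{eg:counter}
Let $M=M_\HH$ with $2\leq r\leq n-2$, and let $e\in[n]$. Both $M/e$ and $M\setminus e$ are sparse paving. If $\ell$ members of $\HH$ contain $e$, then Theorem \ref{thm:DES}.(2) and Lemma \ref{lem:paving} give
\[
\KT_{(M/e,M\setminus e)}=G_{r,n-r}-|\HH|\,\Delta_{r,n-r}+\ell\,\Delta_{r-1,n-r}+(|\HH|-\ell)\,\Delta_{r,n-r-1}.
\]
The coefficient of $x^{r-1}y^{n-r-1}$ is $1$ in $\Delta_{r,n-r}$, and it is $0$ in $\Delta_{r-1,n-r}$ and $\Delta_{r,n-r-1}$. By Lemma \ref{lem:uniform}, its coefficient in $\KT_{(M/e,M\setminus e)}$ is therefore
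\[
2(r-1)(n-r-1)-|\HH|.
\]
Take $n=11$ and $r=5$, and let $\HH$ be the family of $5$-subsets of $\ZZ/11$ with sum zero. Translation permutes the eleven possible sums transitively, so $|\HH|=\binom{11}{5}/11=42$. We obtain a $\CC$-realizable flag matroid of rank $(4,5)$ on ten elements in which $x^4y^5$ has coefficient $40-42=-2$. By \eqref{eqn:GS}, negative coefficients can be exponentially large in $n$.
\end{eg}

\subsection{Sharpness of the hyperbola}

\begin{thm}\label{thm:region}
For real numbers $x,y\geq0$, the following are equivalent.
\begin{enumerate}
\item $(x-1)(y-1)\leq1$.
\item $\KT_\MM(x,y)\geq x^{r_k}y^{n-r_1}$ for every flag matroid $\MM$.
\item $\KT_\MM(x,y)\geq0$ for every $\CC$-realizable flag matroid $\MM=(M_1,M_2)$ with $r_2=r_1+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{cor:positive} shows that (1) implies (2), and clearly (2) implies (3). Assume that (3) holds and (1) fails. Then $uv>1$, and so $x,y>1$ and $z<0$.

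We first note that $\KT_{(M,M)}(x,y)\geq0$ for every $\CC$-realizable matroid $M$. This follows by induction on the size of the ground set. A loop or a coloop contributes a factor $y$ or $x$, and for any other element we apply Theorem \ref{thm:DES}.(2) and assumption (3).

Next, for $i,j\geq1$ we have
\[
\Delta_{ij}=x^iy^j-\Big(1-\frac1{uv}\Big)(x^i-1)(y^j-1)\geq\frac{x^iy^j}{uv}.
\]
Lemma \ref{lem:paving}, applied to the realizable matroids satisfying \eqref{eqn:GS}, now gives
\[
F_{ij}\geq\frac1{i+j}\binom{i+j}{i}\frac{x^iy^j}{uv}\qquad(i,j\geq1).
\]
Consider the power series $\varphi(\tau)=\mathcal F\big(\frac\tau{2x},\frac\tau{2y}\big)$. Its coefficients are nonnegative, and for $n\geq1$ the coefficient of $\tau^n$ is at least $(1-2^{1-n})/(nuv)$. So its radius of convergence is at most $1$. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at its radius of convergence. Thus $\varphi$ has a singularity in $(0,1]$.

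On the other hand, Lemma \ref{lem:uniform} shows that $\varphi$ is a rational function with denominator
\[
\Big(1-\frac\tau{2x}-\frac\tau{2y}\Big)(1-\tau)-\frac{z\,\tau^2}{4xy}.
\]
Since $x,y>1$ and $z<0$, this is positive on $[0,1]$. This contradiction completes the proof.
\end{proof}

\section{Future directions}\label{section:future}

Theorem \ref{thm:region} suggests a replacement for \cite[Conjecture 9.2]{CDMS22}, namely that Corollary \ref{cor:positive} holds without the factor $(x+y)^{n-1}$. We have neither a proof nor a counterexample.

\begin{ques}\label{ques:xyz}
Is $\KT_\MM$ always a nonnegative integer combination of monomials in $x$, $y$, and $z=x+y-xy$?
\end{ques}

The value $\KT_\MM(1,1)$ counts the lattice points of the base polytope \cite[Proposition 6.5]{DES21}. So such an expansion would have one monomial for each lattice point, as does the activity expansion of the polymatroid Tutte polynomial of Bernardi, K\'alm\'an, and Postnikov \cite{BKP22}. The answer is positive for $k=1$, and also in the following case.

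\begin{prop}
Question \ref{ques:xyz} has a positive answer for flags of uniform matroids.
\end{prop}

\begin{proof}
Minors of uniform matroids are uniform, and any sequence of uniform matroids on a common ground set can be reordered into a flag. So Proposition \ref{prop:recursion} can be iterated down to $n=1$. This writes $\Theta_\MM$ as a sum of products
\[
(b+c)^i(a+d)^j(c+d)^l(a+b)^{n-1-i-j-l}.
\]
No cancellation occurs in this sum. The bounds on the degrees of $\Theta_\MM$ in $c$ and $d$ therefore give $i+l\leq r_k$ and $j+l\leq n-r_1$. By \eqref{eqn:normal}, each product contributes the monomial $x^{r_k-i-l}y^{n-r_1-j-l}z^l$ to $\KT_\MM$.
\end{proof}

For a general flag matroid this argument stops after one step, because $M_1\setminus e$ and $M_2/e$ need not be quotients of one another in either order.

\end{document}
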